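\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\slin}{\sigma^{\mathrm{lin}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Hyperelastic parameters from partial data]{Determination of all hyperelastic parameters from partial data without geometric conditions}
\author{Claude}
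\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For the three-dimensional isotropic elastic wave equation with quadratic nonlinearity, we prove that the density and all five elastic moduli are determined by measurements on an arbitrary open part of the boundary. No condition on the geodesics, on the convexity of the boundary or on the nonlinear moduli is needed. For generic media and measurements on the whole boundary, we also find the exact observation time that is required.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary, filled by an isotropic hyperelastic material. For a displacement $u$ we write $(\nabla u)_{ij}=\partial_ju_i$ and $\varepsilon=\frac12(\nabla u+\nabla^Tu+\nabla^Tu\nabla u)$. In the five-constant model the stored energy is
\[
\frac\lambda2(\tr\varepsilon)^2+\mu\tr\varepsilon^2+\frac{\sA}{3}\tr\varepsilon^3+\sB\tr\varepsilon\,\tr\varepsilon^2+\frac{\sC}{3}(\tr\varepsilon)^3 .
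\]
Differentiating with respect to $\nabla u$ and keeping the terms of order at most two, one gets the stress
\[
\sigma(u)=\slin(u)+\tfrac12G(\nabla u,\nabla u),\qquad \slin(u)=\lambda(\nabla\cdot u)I+\mu(\nabla u+\nabla^Tu).
\]
Here $G(X,Y):Z=\cG(X,Y,Z)$ is the symmetric trilinear form
\begin{equation}\label{G}
\begin{split}
\cG(X,Y,Z)={}&\sum_{\mathrm{cyclic}}\Big(\lambda\,(\tr X)\,Y:Z+2\mu\,X^s:(Y^TZ)+2\sB\,(\tr X)\,Y^s:Z^s\Big)\\
&+2\sA\tr(X^sY^sZ^s)+2\sC\tr X\,\tr Y\,\tr Z,
\end{split}
\end{equation}
with $X^s=\frac12(X+X^T)$ and $X:Y=\sum X_{ij}Y_{ij}$. This is the model of \cite{dHUW,UZ21,UZ24,UZ26}. By a \emph{medium} we mean a six-tuple $m=(\lambda,\mu,\rho,\sA,\sB,\sC)$ of real functions in $C^\infty(\overline\Omega)$ such that $\rho$, $\mu$ and $3\lambda+2\mu$ are positive on $\overline\Omega$.

The initial boundary value problem
\[
\begin{cases}
\rho\partial_t^2u-\nabla\cdot\sigma(u)=0&\text{in }(0,T)\times\Omega,\\
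u=f&\text{on }(0,T)\times\partial\Omega,\\
u=\partial_tu=0&\text{at }t=0
\end{cases}
\]
is well posed for small smooth $f$ \cite{dHUW}. Given a nonempty open set $\Gamma\subset\partial\Omega$, the partial displacement-to-traction map is
\[
\Lambda_\Gamma:f\mapsto\sigma(u)\nu|_{(0,T)\times\Gamma},\qquad f\in C_c^\infty((0,T)\times\Gamma)\text{ small},
\]
where $\nu$ is the outer normal. We compare two media $m$ and $\widetilde m$, and mark everything that belongs to the second one by a tilde. The equality $\Lambda_\Gamma=\widetilde\Lambda_\Gamma$ means equality for all sufficiently small $f$.

The two wavespeeds and the corresponding metrics are
\[
c_P=\sqrt{(\lambda+2\mu)/\rho}>c_S=\sqrt{\mu/\rho},\qquad g_\bullet=c_\bullet^{-2}\dd x^2,\quad\bullet=P,S.
\]
Let $d_\bullet(x,\Gamma)$ be the infimum of the $g_\bullet$-lengths of paths in $\overline\Omega$ from $x$ to $\Gamma$. These distances always refer to the first medium. Our main result is the following.

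\begin{theorem}\label{main}
Let $\Gamma\subset\partial\Omega$ be any nonempty open set and let $T>0$. If $\Lambda_\Gamma=\widetilde\Lambda_\Gamma$, then $m=\widetilde m$ on $\{x\in\overline\Omega:d_S(x,\Gamma)\le T/2\}$. In particular, if $T\ge2\max_{\overline\Omega}d_S(\cdot,\Gamma)$, then $\Lambda_\Gamma$ determines $\lambda,\mu,\rho,\sA,\sB,\sC$ in $\overline\Omega$.
\end{theorem}

The proof uses only the first and second order linearizations of $\Lambda_\Gamma$, so it is insensitive to the terms that were dropped from the stress. With full data, the fourth order linearization allows us to replace the slow speed by the fast one.

\begin{theorem}\label{sharp}
Let $\Gamma=\partial\Omega$ and $T>0$, and assume that $\lambda+3\mu+\sA+2\sB\neq0$ on a dense subset of $\Omega$. If $\Lambda_{\Gamma}=\widetilde\Lambda_{\Gamma}$, then $m=\widetilde m$ on $\{x\in\overline\Omega:d_P(x,\partial\Omega)\le T/2\}$.
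\end{theorem}

The set in Theorem \ref{sharp} cannot be enlarged. By finite speed of propagation, a change of $m$ on a compact subset of $\{d_P(\cdot,\Gamma)>T/2\}$ does not change $\Lambda_\Gamma f$ for sufficiently small $f$. Thus a medium as in Theorem \ref{sharp} is determined by $\Lambda_{\partial\Omega}$ if and only if $T\ge2\max d_P(\cdot,\partial\Omega)$. The hypothesis holds for an open and dense set of media. We do not know whether $d_S$ can be replaced by $d_P$ when it fails, or when $\Gamma\ne\partial\Omega$.

The parameters $\lambda,\mu,\rho$ have been studied through the linear equation. They were recovered under simplicity or foliation conditions in \cite{R00b,R03,SUV,B,Z}. Very recently, following the solution of the static problem in \cite{OAI,DD}, Diao, Dong, Durdiev and Zhou \cite{DDDZ} removed these conditions. They need data on the whole boundary, for a time exceeding $2\max d_S(\cdot,\partial\Omega)$ in both media. We do not use these results. To our knowledge, Theorems \ref{main} and \ref{sharp} are new even for $\lambda,\mu,\rho$, the first because of the partial data and the second because of the time.

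For the nonlinear equation, $\sA$ and $\sB$ were first recovered in \cite{dHUW}, and all six parameters were recovered under simplicity or foliation conditions in \cite{UZ21,UZ24}. The closest result to ours is due to Uhlmann and Zhai \cite{UZ26}. It assumes that $\Gamma=\partial\Omega$, that both metrics are non-trapping with convex boundary, and that $\lambda+3\mu+\sA+2\sB$ has no zeros. It also assumes that $T$ exceeds twice the length of the longest geodesic, which forces $T>4\max d_S(\cdot,\partial\Omega)$. It gives $\lambda,\mu,\rho,\sA,\sB$, and it gives $\sC$ on the closure of $\{\nabla(\mu^2/\rho)\ne0\}$. Theorem \ref{main} removes the hypotheses on $\Gamma$, the geometry and the coefficients, at least halves the time, and gives $\sC$ everywhere.

The use of wave interactions in inverse problems goes back to \cite{KLU18}; see \cite{FO,HUZ,LW} for semilinear equations. We use interactions only at short range, just outside a ball in which the two media are known to agree. The ball is moved through $\Omega$ by unique continuation, an idea familiar from the boundary control method \cite{KKL}, which we apply here to the second linearization. Near the ball, the $P$-$S$-$S$ interaction used in \cite{UZ24,UZ26} gives five parameters. It does not see $\sC$ at leading order. For $\sC$ we construct three strictly pseudoconvex Carleman weights whose sum is zero. Two such weights cannot exist, which is why products of two solutions lead to limiting Carleman weights \cite{KSU}. With three weights we obtain solutions whose product concentrates at one point. This is the main new ingredient.

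The paper is arranged as follows. Section \ref{lin} contains the integral identities. Section \ref{cont} reduces Theorem \ref{main} to a local statement. Sections \ref{beams} and \ref{broken} provide Gaussian beams and a geometric lemma. The local statement is proved in Section \ref{speeds} for the wavespeeds, in Section \ref{density} for $\rho,\sA,\sB$, and in Section \ref{lastpar} for $\sC$. Theorem \ref{sharp} is proved in Section \ref{opt}.

\section{Linearization and interior sources}\label{lin}
We assume $\Lambda_\Gamma=\widetilde\Lambda_\Gamma$ from now on, shift the time interval to $I_T=(-T/2,T/2)$, and put $Pu=\rho\partial_t^2u-\nabla\cdot\slin(u)$.

Take $f=\sum_{j=1}^n\epsilon_jf_j$ with $n\geq 2$. For nonempty $J\subset\{1,\dots,n\}$ let $u_J=\big(\prod_{j\in J}\partial_{\epsilon_j}\big)u|_{\epsilon=0}$. All $u_J$ have zero initial data. The wave $u_j$ solves $Pu_j=0$ with boundary value $f_j$, and for $|J|\ge2$
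\begin{equation}\label{uJ}
Pu_J=\nabla\cdot\sum_{J'\sqcup J''=J}G(\nabla u_{J'},\nabla u_{J''}),\qquad u_J|_{I_T\times\partial\Omega}=0.
\end{equation}
The sum is over unordered partitions into two nonempty sets. Let $u_0$ solve $Pu_0=0$, vanish near $t=T/2$, and have boundary value $f_0$ supported in $\Gamma$. Integration by parts gives
\begin{equation}\label{identity}
\int_{I_T}\!\int_\Gamma\partial_{\epsilon_1}\cdots\partial_{\epsilon_n}\Lambda_\Gamma f\big|_{\epsilon=0}\cdot f_0\,\dd S\dd t
=\sum_{J'\sqcup J''=\{1,\dots,n\}}\int_{I_T}\!\int_\Omega\cG(\nabla u_{J'},\nabla u_{J''},\nabla u_0)\,\dd x\dd t .
\end{equation}
By multilinearity the data may be complex. By causality $f_1,\dots,f_n$ need not vanish near $t=T/2$.

We need the local form of Rachele's boundary determination theorem \cite{R00a}.

\begin{proposition}[{\cite[Theorem 1.1 and Remark 1.2]{dHNZ}}]\label{jets}
The first order linearization of $\Lambda_\Gamma$ determines $\lambda,\mu,\rho$ and all their derivatives on $\Gamma$.
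\end{proposition}

Let $\Omega'\supset\Omega$ be a smooth domain such that $W_0=\Omega'\setminus\overline\Omega$ is nonempty and $\overline{W_0}\cap\overline\Omega\subset\Gamma$. For Theorem \ref{main} it is obtained by pushing $\partial\Omega$ outwards near a point of $\Gamma$. For Theorem \ref{sharp} it is $\R^3$. By Proposition \ref{jets}, the linear parameters $\lambda,\mu,\rho$ of the two media have smooth extensions to $\overline{\Omega'}$ which agree on $W_0$. Extensions always keep the positivity conditions, and extensions to $\R^3$ are taken constant outside a compact set.

For $F\in C_c^\infty(I_T\times\Omega')$ let $u_F^+$ and $u_F^-$ be the forward and backward solutions of $Pu=F$ which vanish on $\partial\Omega'$. Let $\cT_n(F_1,\dots,F_n,F_0)$ be the right side of \eqref{identity} for $u_j=u^+_{F_j}$, $j\geq1$, and $u_0=u^-_{F_0}$. In particular
\[
\cT_2(F_1,F_2,F_0)=\int_{I_T}\!\int_\Omega\cG(\nabla u_{F_1}^+,\nabla u_{F_2}^+,\nabla u^-_{F_0})\,\dd x\dd t.
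\]
The integral is over $\Omega$, so $\sA,\sB,\sC$ need not be extended.

\begin{lemma}\label{glue}
For sources supported in $I_T\times W_0$ we have $u_F^\pm=\widetilde u_F^\pm$ on $I_T\times W_0$, and $\cT_n=\widetilde\cT_n$.
\end{lemma}
\begin{proof}
The trace of $u_F^+$ on $\partial\Omega$ is supported in $\overline{W_0}\cap\overline\Omega\subset\Gamma$. In $\Omega$, replace $u_F^+$ by the forward solution of $\widetilde Pv=0$ with the same trace. The linear tractions agree on $\Gamma$, so the result is a weak solution of $\widetilde Pv=F$ in $\Omega'$. Hence it is $\widetilde u_F^+$. Time reversal handles $u_F^-$. The waves therefore have the same traces on $\partial\Omega$ in both media, and \eqref{identity} gives $\cT_n=\widetilde\cT_n$.
\end{proof}

\section{Continuation of the data}\label{cont}
Let $W$ be the interior of $\Omega'\setminus\{x\in\Omega:m(x)\ne\widetilde m(x)\}$. Then $W_0\subset W$, and $P=\widetilde P$ over $W$. For $x\in W$ let $d(x)\in[0,\infty]$ be the infimum of the $g_S$-lengths of paths in $W$ from $W_0$ to $x$. Consider the open set
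\[
\cD=\{(t,x):x\in W,\ |t|+d(x)<T/2\}.
\]
We use the following theorem of Eller, Isakov, Nakamura and Tataru \cite{EINT}, which extends \cite{T} to isotropic elasticity with time-independent coefficients. \emph{A smooth solution of $Pv=0$ which vanishes on one side of a smooth hypersurface vanishes near each point of the hypersurface where the conormal $(\tau,\xi)$ satisfies $|\tau|\ne c_P|\xi|$ and $|\tau|\neq c_S|\xi|$.} The next lemma is a standard consequence.

\begin{lemma}\label{ucp}
A distribution $v$ on $\cD$ which solves $Pv=0$ and vanishes on $I_T\times W_0$ is zero.
\end{lemma}
\begin{proof}
After mollifying in $t$ and decreasing $T$ slightly, we may assume that $v$ is smooth, by the ellipticity of the spatial operator.

Suppose that the double cone $\{|t-t_0|+|x-p|/c\le b\}$ lies in $\cD$, that the constant $c$ is less than $c_S$ on it, and that $v$ vanishes near its axis $\{|t-t_0|\le b,\ x=p\}$. We claim that $v$ vanishes near $(t_0,x)$ if $|x-p|<cb$. Take a smooth function $g$ on $[-b,b]$, positive inside, with $g(\pm b)=0$, $|g'|\le c$ and $g(0)>|x-p|$. If the claim fails, there is a least $a\in(0,1]$ for which $\{(t,x'):|t-t_0|\le b,\ |x'-p|\le ag(t-t_0)\}$ meets $\supp v$. A point of contact is off the axis, so the boundary of this set is smooth there, with $|\tau|\le c|\xi|$. This contradicts the theorem quoted above.

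Now let $(t_*,x_*)\in\cD$. Choose a path in $W$ from $W_0$ to $x_*$ of $g_S$-length $\ell$, and $\delta>0$ with $|t_*|+(1+2\delta)\ell<T/2$. Divide the path into $N$ arcs of equal length by points $x_0,\dots,x_N=x_*$. Put $b=(1+2\delta)\ell/N$ and $c_k=c_S(x_k)/(1+\delta)$. For large $N$ we have $|x_{k+1}-x_k|<c_kb$, the ball $|x-x_k|\le c_kb$ lies in $W$, and $c_k<c_S$ on it. On this ball $d(x)\le k\ell/N+|x-x_k|/c_k$. Hence the double cones with $p=x_k$, $c=c_k$ and $|t_0-t_*|\le(N-k-1)b$ lie in $\cD$. By induction on $k$, $v$ vanishes near $\{|t-t_*|\le(N-k)b,\ x=x_k\}$. The case $k=N$ proves the lemma.
\end{proof}

\begin{lemma}\label{move}
We have $\cT_2=\widetilde\cT_2$ for all sources supported in $\cD$.
\end{lemma}
\begin{proof}
Let $E$ be a separately continuous multilinear form on $C_c^\infty(\cD)$. Suppose that it vanishes when all arguments are supported in $I_T\times W_0$, and also when one argument is $Pw$ with $w\in C_c^\infty(\cD)$. Since $P$ is formally symmetric, Lemma \ref{ucp} applied to one argument after another gives $E=0$.

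For $w\in C_c^\infty(\cD)$ we have $u^\pm_{Pw}=\widetilde u^\pm_{Pw}=w$. By this and Lemma \ref{glue}, the observation applies to
\[
E(F,F')=\int(u_F^+-\widetilde u_F^+)\cdot F'\,\dd x\dd t=\int F\cdot(u_{F'}^--\widetilde u_{F'}^-)\,\dd x\dd t.
\]
Thus $u_F^\pm=\widetilde u_F^\pm$ on $\cD$ for all $F\in C_c^\infty(\cD)$. Next take $E=\cT_2-\widetilde\cT_2$. If one source is $Pw$, both integrals are over $\supp w\subset\cD$. There the waves coincide and $\cG=\widetilde\cG$. So the observation applies again.
\end{proof}

Theorem \ref{main} now follows from a local statement.

\begin{proposition}\label{local}
Let $B\subset W$ be an open ball with $\overline B\subset\Omega'$. If for some $T_0>0$ we have $\cT_2=\widetilde\cT_2$ for all sources supported in $(-T_0,T_0)\times B$, then $\partial B\subset W$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By continuity it suffices to treat $x\in\Omega$ with $d_S(x,\Gamma)<T/2$. We can choose $\Omega'$ and a path in $\Omega'$ from $W_0$ to $x$ of $g_S$-length less than $T/2$. Suppose that the path has a first point $x_*$ outside $W$. Let $p$ be a slightly earlier point of the path, and let $B$ be the largest open ball in $W$ centered at $p$. Its radius is at most $|p-x_*|$. If $p$ is close enough to $x_*$, then $\overline B\subset\Omega'$ and $\sup_Bd<T/2$. Lemma \ref{move} and Proposition \ref{local} give $\overline B\subset W$, contrary to the maximality of $B$. Hence $x\in W$.
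\end{proof}

Sections \ref{beams}--\ref{lastpar} prove Proposition \ref{local}. Fix $z\in\partial B$ and let $e$ be the outer unit normal of $B$ at $z$. We may assume $z\in\overline\Omega$. We are free to decrease $T_0$, and to replace $B$ by a smaller ball tangent to it at $z$. The integrand of $\cT_2$ is supported in $|t|<T_0$, and for these times the waves then stay in a small neighborhood of $z$. We may therefore alter the linear parameters away from $z$ and regard all waves as solutions on $\R^3$. The linear parameters of the two media agree on $B$, and they agree outside $\Omega$ near $z$.

\section{Elastic Gaussian beams}\label{beams}
A $\bullet$-\emph{ray} is a curve $(t,\gamma(t))$, where $\gamma$ is a unit speed geodesic of $g_\bullet$. Its direction is $\theta=\dot\gamma/|\dot\gamma|$. We write $\cO(h^\infty)$ for a family which is $\cO(h^N)$ in $H^N$ for every $N$, on bounded time intervals. The following construction is carried out to any finite order in \cite{UZ21,UZ24}; see also \cite[Section 3]{UZ26}. Borel summation gives infinite order, and complex conjugation gives $\omega<0$.

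\begin{lemma}\label{GB}
For every $\bullet$-ray over a compact time interval and every frequency $\omega\in\R\setminus\{0\}$ there is $v=he^{\ii\varphi/h}\mathbf a$, with $\mathbf a\sim\sum_{k\geq0} h^k\mathbf a_k$ supported in a thin tube around the ray, such that $Pv=\cO(h^\infty)$ and $\Im\varphi\ge c_0|x-\gamma(t)|^2$ with $c_0>0$. On the ray,
\[
\varphi=0,\qquad\dd\varphi=\omega(-1,c_\bullet^{-1}\theta),\qquad\nabla v=\rho^{-1/2}\,\mathbf b\otimes\theta+\cO(h).
\]
The polarization $\mathbf b$ is parallel to $\theta$ if $\bullet=P$ and orthogonal to $\theta$ if $\bullet=S$, and can otherwise be prescribed at one time. The Taylor coefficients of $\varphi$ and $\mathbf a_k$ on the ray are found from algebraic and ordinary differential equations along it, so a beam given on a subinterval continues along the whole ray. The equations for $\varphi$ and $\mathbf b$ involve the medium only through $c_\bullet$.
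\end{lemma}

Suppose that $P=\widetilde P$ near $\gamma(t_*)$. The \emph{twins} of the ray and of $v$ are the ray and the beam $\widetilde v$ of the second medium which coincide with them for $t$ near $t_*$. Let $\chi(t)$ increase from $0$ to $1$ near $t_*$ and put $F=[P,\chi]v$. Energy estimates give
\[
u_F^+=\chi v+\cO(h^\infty),\qquad\widetilde u_F^+=\chi\widetilde v+\cO(h^\infty).
\]
We say that $F$ launches $v$ forward at time $t_*$. If $\chi$ decreases from $1$ to $0$, the same formulas hold for the backward solutions. If $c_\bullet=\widetilde c_\bullet$ near the part of $\gamma$ between the times $t_*$ and $0$, then $v$ and $\widetilde v$ have the same ray, phase and polarization near $t=0$.

We also use an elementary limit. Let $\varphi$ be smooth near $y\in\R^n$, with $\varphi(y)=0$, $\dd\varphi(y)=0$ and $\Im\varphi\ge c_0|x-y|^2$. Let $a_h$ be uniformly bounded and supported near $y$, with $a_h(x)\to a$ as $(x,h)\to(y,0)$. Rescaling and dominated convergence give
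\begin{equation}\label{laplace}
h^{-n/2}\int e^{\ii\varphi/h}a_h\,\dd x\longrightarrow Ca,\qquad C=\int e^{\ii\varphi''(y)w\cdot w/2}\,\dd w\ne0 .
\end{equation}

\section{A local broken scattering problem}\label{broken}
Let $c=c_\bullet$, $g=g_\bullet$, and let $\widetilde c,\widetilde g$ be their counterparts. For $x$ near $z$ and a unit vector $\theta$ with $\theta\cdot e\ge\frac12$, let $\gamma_{x,\theta}$ be the unit speed $g$-geodesic which passes through $x$ at time $0$ with direction $\theta$. Fix $\ell_0>0$ so small that $2\ell_0$ is below the injectivity radii of both metrics and $\gamma_{z,\theta}([-2\ell_0,0))\subset B$. Let $\widetilde\gamma_{x,\theta}$ be the $\widetilde g$-geodesic which coincides with $\gamma_{x,\theta}$ near time $-\ell_0$. It depends smoothly on $(x,\theta)$, and $\widetilde\gamma_{z,\theta}=\gamma_{z,\theta}$ on $[-2\ell_0,0]$.

For small $\ell_0$, the velocities of all these geodesics have positive $e$-component for $|t|\le2\ell_0$. Hence the equation
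\begin{equation}\label{meet}
\widetilde\gamma_{x,\theta}(t)=\widetilde\gamma_{x,\theta'}(-t),\qquad|t|\le2\ell_0,
\end{equation}
has at most one solution $t$, and this solution tends to $0$ as $x\to z$.

\begin{definition}
A pair of directions $(v,v')$ is \emph{linked} if \eqref{meet} has a solution for all $(x,\theta,\theta')$ near $(z,v,v')$ with $x\in\Omega$.
\end{definition}

The next lemma is a local and conformal version of the rigidity theorem for broken geodesics in \cite{KLU10}. That theorem was adapted to elastic waves in \cite{UZ26}.

\begin{lemma}\label{rigid}
Let $\Theta$ be a small open spherical cap centered at $e$. If the linked pairs are dense in $\Theta\times\Theta$, then $c=\widetilde c$ near $z$.
\end{lemma}
\begin{proof}
The linked pairs form an open set. So we can choose $v_1,\dots,v_6\in\Theta$ such that all pairs $(v_i,v_j)$ with $i\ne j$ are linked, any three $v_i$ are linearly independent, and the $v_i\otimes v_i$ span the symmetric matrices. Put $p_i=\gamma_{z,v_i}(-\ell_0)$, and let $r_i$ and $\widetilde r_i$ be the distances from $p_i$ in the two metrics. They are smooth near $z$. They agree on $B$ near $z$, because the geodesics from $p_i$ to such points stay in $B$. Therefore
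\[
\Phi=(\widetilde r_1,\widetilde r_2,\widetilde r_3)^{-1}\circ(r_1,r_2,r_3)
\]
is a diffeomorphism near $z$ which has the same Taylor series at $z$ as the identity.

Let $x\in\Omega$ be close to $z$, let $\theta_i$ be the direction of $\nabla r_i(x)$, and put $\widetilde\gamma_i=\widetilde\gamma_{x,\theta_i}$. This geodesic passes through $p_i$ at time $-r_i(x)$. For $i\ne j$ there are small numbers $t_{ij}=-t_{ji}$ with $\widetilde\gamma_i(t_{ij})=\widetilde\gamma_j(t_{ji})$. For distinct $i,j,k$ it follows that
\[
[\widetilde\gamma_i(t_{ij})-\widetilde\gamma_i(t_{ik})]+[\widetilde\gamma_j(t_{jk})-\widetilde\gamma_j(t_{ji})]+[\widetilde\gamma_k(t_{ki})-\widetilde\gamma_k(t_{kj})]=0 .
\]
The first bracket is $(t_{ij}-t_{ik})(c(z)v_i+o(1))$ as $x\to z$, and similarly for the others. By linear independence, $t_{ij}=t_{ik}$, $t_{jk}=t_{ji}$ and $t_{ki}=t_{kj}$. Together with antisymmetry, this forces all $t_{ij}$ to vanish.

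The six points $\widetilde\gamma_i(0)$ thus coincide, and their $\widetilde g$-distance from $p_i$ is $r_i(x)$. So they equal $\Phi(x)$, and $\widetilde r_i\circ\Phi=r_i$ on $\Omega$ near $z$ for all six indices. Each $\dd r_i$ is then a unit covector for both $g$ and $\Phi^*\widetilde g$. The choice of the $v_i$ gives $\Phi^*\widetilde g=g$. Hence $\Phi$ is conformal on $\Omega$ near $z$, and by Liouville's theorem it coincides there with a M\"obius transformation. The Taylor series at $z$ shows that this transformation is the identity. So $c=\widetilde c$ on $\Omega$ near $z$. Outside $\Omega$ this was already known.
\end{proof}

\section{Determination of the wavespeeds}\label{speeds}
Let $x\in\Omega$ be near $z$ and let $\theta_2,\theta_0$ lie in a small open cap $\Theta$ centered at $e$. With the speeds evaluated at $x$, define $\omega_2>\omega_0>0$ and $\theta_1$ by
\begin{equation}\label{resonance}
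\omega_2+\omega_0=1,\qquad\omega_2\omega_0=\frac{1-c_S^2/c_P^2}{2(1+\theta_2\cdot\theta_0)},\qquad\frac{\theta_1}{c_P}=\frac{\omega_2\theta_2-\omega_0\theta_0}{c_S}.
\end{equation}
The second equation says that $|\theta_1|=1$. For $\theta_2=\theta_0=e$ we get $\omega_2-\omega_0=c_S/c_P$ and $\theta_1=e$. So for small $\Theta$ these quantities are well defined and smooth, and $\theta_1\cdot e>\frac12$.

For $\alpha_2\perp\theta_2$ and $\alpha_0\perp\theta_0$ let
\[
\mathcal A=\cG(\theta_1\otimes\theta_1,\alpha_2\otimes\theta_2,\alpha_0\otimes\theta_0),
\]
and put
\[
K_1=\lambda+2\mu+\tfrac12\sA+\sB,\qquad K_2=\mu+\tfrac12\sA+\sB,\qquad K_3=\lambda+\sB.
\]
The three directions are coplanar. Choose an orthonormal frame in which $\theta_1=(1,0,0)$ and $\theta_j=(\cos\beta_j,\sin\beta_j,0)$ for $j=2,0$. As in \cite{UZ24,UZ26}, substitution in \eqref{G} gives
\begin{align}
\mathcal A&=K_1\cos^2(\beta_2-\beta_0)-K_2\sin^2(\beta_2-\beta_0)&&\text{if }\alpha_j=(-\sin\beta_j,\cos\beta_j,0),\label{SV}\\
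\mathcal A&=K_1\cos\beta_2\cos\beta_0+K_3\sin\beta_2\sin\beta_0&&\text{if }\alpha_j=(0,0,1).\label{SH}
\end{align}
Since $K_1-K_2=\lambda+\mu>0$, the expression \eqref{SV} vanishes for at most one value of $\theta_2\cdot\theta_0$. This is why we need no hypothesis on the nonlinear parameters.

We may assume $2\ell_0<T_0$. Take a $P$-beam and two $S$-beams along
\[
(t,\gamma^P_{x,\theta_1}(t)),\qquad(t,\gamma^S_{x,\theta_2}(t)),\qquad(t,\gamma^S_{x,\theta_0}(-t)),
\]
with frequencies $1,-\omega_2,-\omega_0$, and with polarizations $\theta_1,\alpha_2,-\alpha_0$ at $t=0$. Launch the first two forward at time $-\ell_0$ and the third backward at time $\ell_0$. The sources are supported in $(-2\ell_0,2\ell_0)\times B$. The two $S$-rays meet only at $(0,x)$, with different velocities. By \eqref{resonance}, the sum of the three phases is stationary there. Hence \eqref{laplace} gives
\begin{equation}\label{three}
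h^{-2}\cT_2\longrightarrow C\rho(x)^{-3/2}\mathcal A,
\end{equation}
where $C\ne0$ depends only on the phases near $(0,x)$.

If the three twin rays have no common point with $|t|\le2\ell_0$, then the imaginary part of the sum of their phases has a positive lower bound, and $\widetilde\cT_2=\cO(h^\infty)$. Since $\cT_2=\widetilde\cT_2$, the twin rays have a common point whenever $\mathcal A\ne0$. So for every $x\in\Omega$ near $z$, equation \eqref{meet} for the $S$-geodesics is solvable for a dense set of $(\theta_2,\theta_0)\in\Theta^2$. By continuity it is solvable for all of them. Lemma \ref{rigid} gives $c_S=\widetilde c_S$ near $z$.

For the $P$-wavespeed, fix $\theta_2,\theta_0$ such that \eqref{SV} is nonzero at $z$. For $x\in\Omega$ near $z$ we now know that the twin $S$-rays meet only at $(0,x)$. Hence $\widetilde\gamma^P_{x,\theta_1}(0)=x$, where $\theta_1=\theta_1(x)$ is smooth. Put $p(x)=\gamma^P_{x,\theta_1}(-\ell_0)$ and $r(p,x)=\dist_{g_P}(p,x)-\dist_{\widetilde g_P}(p,x)$. The geodesics from $p(x)$ to $x$ in the two metrics have the same length and the same initial velocity. So $r$ and $\nabla_pr$ vanish at $(p(x),x)$. Differentiating $r(p(x),x)=0$, we find that $\nabla_xr$ vanishes there too. The eikonal equations give $c_P(x)=\widetilde c_P(x)$.

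\section{Determination of the density and of $\sA$ and $\sB$}\label{density}
Both speeds agree on $B$ and near $z$. For $x\in\Omega$ close to $z$, the beams of Section \ref{speeds} and their twins therefore have the same phases and polarizations near $(0,x)$. Applying \eqref{three} in both media gives $\rho^{-3/2}\mathcal A=\widetilde\rho^{\,-3/2}\widetilde{\mathcal A}$.

Use \eqref{SV} with two values of $\theta_2\cdot\theta_0$, and then \eqref{SH} with $\theta_2\ne\theta_0$. In the latter case $\sin\beta_2\sin\beta_0\ne0$, by \eqref{resonance}. We find that $\rho^{-3/2}K_i$ is the same in both media for $i=1,2,3$. Now
\begin{equation}\label{rho}
\rho^{-3/2}(K_1-K_2)=\rho^{-1/2}(c_P^2-c_S^2)
\end{equation}
determines $\rho$. The speeds then give $\lambda$ and $\mu$, and $K_3,K_2$ give $\sB,\sA$. Thus the two media have the same $\lambda,\mu,\rho,\sA,\sB$ in $\Omega$ near $z$.

\section{Determination of $\sC$}\label{lastpar}
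Let $q=\sC-\widetilde\sC$ in $\Omega$ and $q=0$ elsewhere, so that $q=0$ on $B$. After shrinking $B$ and $T_0$ again, the waves of the two media coincide for $|t|<T_0$. By \eqref{G},
\begin{equation}\label{qid}
\iint q\,(\nabla\cdot u_{F_1}^+)(\nabla\cdot u_{F_2}^+)(\nabla\cdot u_{F_0}^-)\,\dd x\dd t=0
\end{equation}
for all $F_j\in C_c^\infty((-T_0,T_0)\times B)$. We must show that $q=0$ near $z$. At the end of the section we dilate space and time, which makes $T_0$ large and $B$ close to a half-space.

\subsection{Laplace transform}
For $s>0$ put $L_sU=\rho s^2U-\nabla\cdot\slin(U)$.

\begin{lemma}\label{LT}
Assume \eqref{qid} with $T_0>2$. Let $s\geq1$, and let $U_1,U_2,U_0\in H^2(\R^3)$ be such that $f_1=L_sU_1$, $f_2=L_sU_2$ and $f_0=L_{2s}U_0$ belong to $C_c^\infty(B)$. Then, with $C$ independent of $s$ and $U_j$,
\[
\Big|\int q\,(\nabla\cdot U_1)(\nabla\cdot U_2)(\nabla\cdot U_0)\,\dd x\Big|\le Ce^{-s(T_0-2)}\prod_j\|f_j\|_{H^2}.
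\]
\end{lemma}
\begin{proof}
The operator $-\rho^{-1}\nabla\cdot\slin$ is self-adjoint and nonnegative on $L^2(\rho\,\dd x)$, with domain $H^2$. By the spectral theorem, Duhamel's formula gives
\[
\|u_F^+(t)\|_{H^2}\le C\int_{-\infty}^t(t-t')\|F(t')\|_{H^2}\,\dd t',
\]
and it produces $e^{st}U_j$ from the source $e^{st}f_j$ for $j=1,2$. Take $\chi\in C_c^\infty(-T_0,T_0)$ equal to $1$ on $[1-T_0,1]$, and let $u_j$ be the forward wave with source $\chi e^{st}f_j$. For $t\le1$ we obtain
\[
\|u_j(t)\|_{H^2}+\|e^{st}U_j\|_{H^2}\le Ce^{st}\|f_j\|_{H^2},\qquad\|u_j(t)-e^{st}U_j\|_{H^2}\le Ce^{s(1-T_0)}\|f_j\|_{H^2}.
\]
Take $0\le\chi_0\in C_c^\infty(0,1)$ with integral $1$, and let $u_0$ be the backward wave with source $\chi_0f_0$. It vanishes for $t\ge1$, and $\|u_0(t)\|_{H^2}\le C(1+|t|)\|f_0\|_{H^2}$. Moreover $\int e^{2st}u_0\,\dd t=aU_0$ with $a=\int e^{2st}\chi_0\,\dd t\ge1$. Now replace $u_j$ by $e^{st}U_j$ in \eqref{qid} for $j=1,2$, and estimate the error by the embedding $H^1\subset L^3$.
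\end{proof}

\subsection{Solutions concentrating at a point}
We say that a real function $\psi$ satisfies (H) at $x$ if, for both $c=c_P$ and $c=c_S$,
\begin{equation}\tag{H}
\psi''(\nabla\psi,\nabla\psi)+\psi''(\xi,\xi)>\tfrac12\nabla c^{-2}\cdot\nabla\psi\quad\text{whenever }\xi\perp\nabla\psi,\ |\xi|^2=|\nabla\psi|^2-c^{-2}.
\end{equation}
This is H\"ormander's bracket condition. It gives a Carleman estimate for one conjugated operator and a quasimode for its transpose \cite[Chapters VI and VIII]{H}. We combine the two. Dot products of complex vectors are bilinear.

\begin{proposition}\label{peak}
Let $\psi\in C_c^\infty(\R^3)$ satisfy \textup{(H)} outside a compact set $Z\subset B$. Let $y\notin\overline B$ and $\xi\in\R^3\setminus\{0\}$ be such that $\zeta=\nabla\psi(y)+\ii\xi$ satisfies $\zeta\cdot\zeta=c_P(y)^{-2}$. Then for small $h>0$ there is
\[
U=e^{\psi/h}\big(e^{\ii\varphi/h}\mathbf a+\cO(h^\infty)\big)\quad\text{on }\R^3
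\]
with $L_{1/h}U\in C_c^\infty(B)$ and $\|L_{1/h}U\|_{H^2}\le Ce^{\max\psi/h}$. Here $\mathbf a\sim\sum h^k\mathbf a_k$ is supported near $y$, and
\[
\mathbf a_0(y)=\zeta,\qquad\varphi(y)=0,\qquad\nabla\varphi(y)=\xi,\qquad\Im\varphi\ge c_0|x-y|^2 .
\]
\end{proposition}
\begin{proof}
Write $L=L_{1/h}$ and $L^\psi=e^{-\psi/h}Le^{\psi/h}$.

\emph{Step 1: a Carleman estimate.} For $c=c_P$ or $c_S$, the operator $Q=e^{\psi/h}(c^{-2}-h^2\Delta)e^{-\psi/h}$ has semiclassical principal symbol $p=(\xi+\ii\nabla\psi)\cdot(\xi+\ii\nabla\psi)+c^{-2}$. Condition (H) says that $\{\Re p,\Im p\}>0$ where $p=0$. Under this condition, $h^{1/2}\|w\|_{L^2}\le C\|Qw\|_{L^2}$ for small $h$ and all smooth $w$ supported in a fixed compact subset of $\R^3\setminus Z$ \cite[Section 7.2]{Zw}. Integration by parts allows us to replace the norm on the left by $\|w\|_{H_h^1}=\|w\|_{L^2}+\|h\nabla w\|_{L^2}$. The same estimate is clear for $w$ supported outside $\supp\psi$. Fix $\chi_1\in C_c^\infty(B)$ equal to $1$ near $Z$. In a partition of unity the commutators are $\cO(h)\|w\|_{H_h^1}$ and can be absorbed. Hence
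\begin{equation}\label{scalar}
h^{1/2}\|w\|_{H_h^1}\le C\|Qw\|_{L^2}+C\|\chi_1w\|_{H_h^1},\qquad w\in C_c^\infty(\R^3).
\end{equation}

To pass to the system we use the classical reduction to $V=(u,\nabla\cdot u,\nabla\times u)$; cf.\ \cite{EINT}. We have
\begin{align*}
\rho^{-1}Lu={}&h^{-2}u-c_P^2\nabla(\nabla\cdot u)+c_S^2\nabla\times\nabla\times u\\
&-\rho^{-1}\big((\nabla\cdot u)\nabla\lambda+2(\nabla\mu\cdot\nabla)u+\nabla\mu\times(\nabla\times u)\big).
\end{align*}
This identity, its divergence and its curl show that each component of $V$ satisfies
\[
(c^{-2}-h^2\Delta)V_k=h^2(R_kV+R_k'Lu).
\]
Here $c=c_P$ for $\nabla\cdot u$ and $c=c_S$ otherwise, and $R_k,R'_k$ are first order operators independent of $h$. Take $u=e^{-\psi/h}w$ and apply \eqref{scalar} to each $e^{\psi/h}V_k$. The terms $R_kV$ contribute $\cO(h)\|e^{\psi/h}V\|_{H_h^1}$, which is absorbed. If $\chi_2\in C_c^\infty(B)$ equals $1$ near $\supp\chi_1$, we get, for some $N$,
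\begin{equation}\label{system}
\|w\|_{L^2}\le Ch^{-N}\big(\|e^{\psi/h}Le^{-\psi/h}w\|_{H^1}+\|\chi_2w\|_{H^2}\big),\qquad w\in C_c^\infty(\R^3;\mathbb C^3).
\end{equation}

\emph{Step 2: solvability.} The operator in \eqref{system} is the transpose of $L^\psi$. By the Hahn--Banach theorem, for every $g\in L^2$ there is $r$ with $\|r\|_{H^{-1}}\le Ch^{-N}\|g\|_{L^2}$ and $L^\psi r=g$ outside $\supp\chi_2$. The operator $L^\psi$ has a fixed uniformly elliptic principal part, and its other coefficients are polynomial in $h^{-1}$. So if $g=\cO(h^\infty)$, elliptic regularity gives $r=\cO(h^\infty)$ outside any neighborhood of $\supp\chi_2$.

\emph{Step 3: a quasimode.} We work with formal power series at $y$. We first find $\Psi=\psi+\ii\varphi$ with $\Psi(y)=\psi(y)$, $\nabla\Psi(y)=\zeta$ and $\nabla\Psi\cdot\nabla\Psi=c_P^{-2}$. Put $\eta=\nabla\psi(y)$ and $b=\frac12\nabla c_P^{-2}(y)$. The vectors $\eta$ and $\xi$ are nonzero and orthogonal. The Hessian $\Psi''(y)=M_1+\ii M_2$ must satisfy
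\[
M_2\xi=M_1\eta-b,\qquad M_2\eta=-M_1\xi .
\]
For a given real symmetric $M_1$, such a real symmetric $M_2$ exists if and only if $M_1(\eta,\eta)+M_1(\xi,\xi)=b\cdot\eta$. By (H), this holds for $M_1=\psi''(y)-\kappa I$ with some $\kappa>0$. Then $\Im\varphi''(y)=\kappa I$. The higher Taylor terms are found recursively, since $\zeta\cdot\nabla$ maps the homogeneous polynomials of degree $k+1$ onto those of degree $k$.

Next write $h^2e^{-\Psi/h}Le^{\Psi/h}=A_0+hA_1+h^2A_2$. Then
\[
A_0\mathbf a=(\lambda+\mu)\big(c_P^{-2}\mathbf a-(\nabla\Psi\cdot\mathbf a)\nabla\Psi\big).
\]
The kernel of $A_0$ consists of the multiples of $\nabla\Psi$, and its range of the fields orthogonal to $\nabla\Psi$. For a scalar $a$,
\[
\nabla\Psi\cdot A_1(a\nabla\Psi)=-2\rho\nabla\Psi\cdot\nabla a+(\text{a known series})\,a.
\]
This operator on $a$ is onto, and $a(y)$ can be prescribed. We can therefore solve
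\[
A_0\mathbf a_{k}+A_1\mathbf a_{k-1}+A_2\mathbf a_{k-2}=0,\qquad k\geq0,
\]
recursively with $\mathbf a_{-1}=\mathbf a_{-2}=0$ and $\mathbf a_0(y)=\zeta$. At each step, the multiple of $\nabla\Psi$ in $\mathbf a_k$ is chosen so that the next equation is solvable. Sum these series by Borel's lemma and cut off near $y$, away from $\overline B$. The Gaussian decay gives $g:=-L^\psi(e^{\ii\varphi/h}\mathbf a)=\cO(h^\infty)$.

Finally take $r$ from Step 2, and $\chi_3\in C_c^\infty(B)$ equal to $1$ near $\supp\chi_2$. Put $U=e^{\psi/h}(e^{\ii\varphi/h}\mathbf a+(1-\chi_3)r)$. Then $LU=-e^{\psi/h}[L^\psi,\chi_3]r$, which has the required support and size.
\end{proof}

\subsection{Three weights with sum zero}
Condition (H) is void where $|\nabla\psi|<c_P^{-1}$. Our weights exceed this slope in the upper half-space only on a small set near the origin.

\begin{lemma}\label{weights}
There are real $\psi_1,\psi_2,\psi_0\in C_c^\infty(\R^3)$ and $\delta>0$ such that
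\[
\psi_1+\psi_2+2\psi_0=0,\qquad\nabla\psi_1(0)=(1+\delta^2,\delta,0),\qquad\nabla\psi_2(0)=(1+\delta^2,-\delta,0),
\]
and such that each $\psi=\psi_j$ satisfies, at every point of $H=\{x_3\ge0\}$,
\begin{equation}\label{H0}
\psi''(\nabla\psi,\nabla\psi)+\psi''(\xi,\xi)>0\quad\text{whenever }\xi\perp\nabla\psi,\ |\xi|^2\le|\nabla\psi|^2-1 .
\end{equation}
\end{lemma}
\begin{proof}
For $k\in\{0,\pm\delta\}$ consider the polynomial
\[
\Pi^k=x_1-x_1x_3-x_1x_2^2-\tfrac13x_1^3+kx_2(1+x_1+2x_1^2)+\delta^2\big(x_1-\tfrac12x_1^2\big).
\]
With $r^2=x_3+x_1^2+x_2^2$ on $H$, its gradient is
\[
\nabla\Pi^k=\big(1-r^2+kx_2(1+4x_1)+\delta^2(1-x_1),\ \ k(1+x_1+2x_1^2)-2x_1x_2,\ \ -x_1\big).
\]
For $x\in H$ with $|x|\le\frac15$ we have $r\le\frac12$, and so
\begin{equation}\label{slope}
|\nabla\Pi^k|^2\le1-\tfrac12r^2+C\delta r+C\delta^2 .
\end{equation}
Let $\pi(x)=g(|x|)x/|x|$, where $g$ is smooth, $g(t)=t$ near $0$, $g(t)=0$ for large $t$, $0\le g\le\frac15$ and $|g'|\le1$. Then $\pi(H)\subset H$ and $\|D\pi\|\le1$. Also $D\pi(x)=0$ if $\pi(x)=0$ and $x\ne0$. Put
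\[
\psi_1=\Pi^\delta\circ\pi,\qquad\psi_2=\Pi^{-\delta}\circ\pi,\qquad\psi_0=-\Pi^0\circ\pi .
\]
Only \eqref{H0} needs proof.

For $\delta=0$, \eqref{slope} gives $|\nabla\psi_j|<1$ on $H\setminus\{0\}$. Hence for small $\delta$ the set $H\cap\{|\nabla\psi_j|\ge1\}$ lies where $\pi$ is the identity. By \eqref{slope}, $r=\cO(\delta)$ on this set, and so
\[
\nabla\Pi^k=(1+\cO(\delta^2),\ k+\cO(\delta^2),\ -x_1).
\]
The nonzero second derivatives are
\[
\Pi^k_{11}=-2x_1+4kx_2-\delta^2,\quad\Pi^k_{12}=k-2x_2+4kx_1,\quad\Pi^k_{13}=-1,\quad\Pi^k_{22}=-2x_1.
\]
Therefore
\begin{align*}
(\Pi^k)''(\nabla\Pi^k,\nabla\Pi^k)&=(-2x_1+4kx_2-\delta^2)+2k(k-2x_2)+2x_1+\cO(\delta^3)\\
&=2k^2-\delta^2+\cO(\delta^3).
\end{align*}
This expression changes sign with $\Pi^k$. So $\psi_j''(\nabla\psi_j,\nabla\psi_j)=\delta^2+\cO(\delta^3)$ for all three indices. A vector $\xi$ as in \eqref{H0} satisfies $\xi=\cO(\delta)$, and orthogonality gives $\xi_1=\cO(\delta^2)$. Thus $\psi_j''(\xi,\xi)=\cO(\delta^3)$, and \eqref{H0} holds for small $\delta$.
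\end{proof}

\subsection{End of the proof of Proposition \ref{local}}
Choose Euclidean coordinates and the unit of time so that $z=0$, $e=(0,0,1)$ and $c_P(0)=1$. Fix the weights of Lemma \ref{weights}. The set where \eqref{H0} fails for some $j$ is a compact subset of $\{x_3<0\}$. Let $Z\subset\{x_3<0\}$ be a compact neighborhood of it.

Substitute $(\epsilon t,\epsilon x)$ for $(t,x)$. The equation and \eqref{qid} keep their form. The coefficients become $\lambda(\epsilon x),\mu(\epsilon x),\rho(\epsilon x),q(\epsilon x)$, while $B$ and $T_0$ become $\epsilon^{-1}B$ and $\epsilon^{-1}T_0$. We keep the old names for the new objects. As $\epsilon\to0$, both speeds converge in $C^1$, on the supports of the $\psi_j$, to constants which are at most $1$. By \eqref{H0} and compactness, all $\psi_j$ satisfy (H) outside $Z$ for small $\epsilon$. Fix such an $\epsilon$, so small that also
\[
Z\subset B,\qquad T_0>2+\max\psi_1+\max\psi_2+2\max\psi_0.
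\]

For $y$ near $0$ there is a unit vector $n$ with
\[
n\cdot\nabla\psi_1(y)=n\cdot\nabla\psi_2(y)=c_P(y)^{-1}.
\]
Indeed, at $y=0$ these equations define a line which meets the open unit ball, and this persists for nearby $y$. It follows that $n\cdot\nabla\psi_0(y)=-c_P(y)^{-1}$. Put $\xi_j=n\times\nabla\psi_j(y)$ and $\zeta_j=\nabla\psi_j(y)+\ii\xi_j$. Then
\[
\zeta_j\cdot\zeta_j=c_P(y)^{-2},\qquad\xi_1+\xi_2+2\xi_0=0,
\]
and $\xi_j\ne0$ because $|\nabla\psi_j(0)|>1$.

Let $y\in\Omega\setminus\overline B$ be near $0$. Take $U_1,U_2$ from Proposition \ref{peak} with parameter $h$, and $U_0$ with parameter $h/2$. In the product of the three divergences the real exponentials cancel identically. The remaining phase $\varphi_1+\varphi_2+2\varphi_0$ is stationary at $y$. By \eqref{laplace},
\[
h^{3/2}\int q\,(\nabla\cdot U_1)(\nabla\cdot U_2)(\nabla\cdot U_0)\,\dd x\longrightarrow 2C\,c_P(y)^{-6}q(y),\qquad C\ne0.
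\]
By Lemma \ref{LT} with $s=1/h$ and the choice of $T_0$, the integral is exponentially small. So $q(y)=0$. Since $q=0$ on $B$ and $q$ is continuous in $\Omega$, it vanishes near $z$. Together with Section \ref{density}, this shows that $z\in W$. Proposition \ref{local} and Theorem \ref{main} are proved.\qed

\section{Determination in the optimal time}\label{opt}
To prove Theorem \ref{sharp} we use four forward $P$-beams and one backward $P$-beam. No $S$-wave propagates. The $S$-wavespeed appears instead in the poles of the interaction coefficient.

\subsection{The five-wave coefficient}
Fix a point $x\in\Omega$, and put $K=K_1+K_2=\lambda+3\mu+\sA+2\sB$. For a covector $k=(\tau,\xi)$ let
\begin{gather*}
Q_c(k)=\tau^2-c^2|\xi|^2,\qquad D(k)=Q_{c_S}(k)I-(c_P^2-c_S^2)\,\xi\otimes\xi,\\
R(k)Y=(D(k)^{-1}Y\xi)\otimes\xi .
\end{gather*}
The principal symbol of $P$ is $-\rho D(k)$. The map $R(k)$ on matrices is symmetric, and even in $k$. We call $k\neq0$ $\bullet$-\emph{null} if $Q_{c_\bullet}(k)=0$.

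A \emph{configuration} consists of five $P$-null covectors $k_j=(\tau_j,\xi_j)$, $0\le j\le4$, with sum zero and with $k_1,k_2$ not parallel. Put
\[
E_j=|\xi_j|^{-2}\xi_j\otimes\xi_j,\qquad E_{ij}=R(k_i+k_j)G(E_i,E_j),\qquad\cM=\rho^{-9/2}\sum\cG(E_{ij},E_{i'j'},E_n).
\]
The sum is over the fifteen partitions of $\{0,\dots,4\}$ into two pairs and a singleton. It is defined when no sum $k_i+k_j$ is characteristic.

\begin{lemma}\label{five}
Assume $K(x)\ne0$. Then $\cM$ is defined and nonzero on an open dense set of configurations. If $c_P(x)=\widetilde c_P(x)$ and $\cM=\widetilde\cM$ on a nonempty open set of configurations, then $m(x)=\widetilde m(x)$.
\end{lemma}
\begin{proof}
Normalize $c_P=1$. For the first assertion, take $\widetilde m=m$ in what follows. Let $\Delta$ be the product of all $Q_c(k_i+k_j)$ with $i<j$, where $c$ runs over the set $\{1,c_S,\widetilde c_S\}$ without repetition. Since
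\[
D^{-1}=Q_{c_S}^{-1}\big(I+(1-c_S^2)Q_1^{-1}\xi\otimes\xi\big),
\]
the products $\Delta\cM$ and $\Delta\widetilde\cM$ extend continuously to all configurations. At an $S$-null covector, $Q_{c_S}D^{-1}$ is the projection onto $\xi^\perp$. At a $P$-null covector, $Q_1D^{-1}$ is the projection onto $\R\xi$.

Write $k_j=\tau_j(1,\theta_j)$. A configuration is determined by $k_0,k_3,k_4,\theta_1$: if $k=(\tau,\xi)=-k_0-k_3-k_4$, then $2\tau_1(\tau-\xi\cdot\theta_1)=Q_1(k)$ and $k_2=k-k_1$. This identifies the configurations with an open dense subset of the connected manifold $(\R\times\mathbb S^2)^3\times\mathbb S^2$. On that manifold $\Delta$, $\Delta\cM$ and $\Delta\widetilde\cM$ are quotients of real analytic functions. So $\Delta\neq0$ on an open dense set, and the same holds for $\Delta\cM$ unless it is identically zero. Also, an equality $\Delta\cM=\Delta\widetilde\cM$ on an open set holds for all configurations. We now evaluate these functions at special configurations.

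\emph{Splitting an $S$-null covector.} Let $k=(\tau,\xi)$ be $S$-null and let $\alpha\perp\xi$ be a unit vector. For large $\omega$ put
\[
k_1=(\omega,a\xi+b\alpha),\quad k_2=k-k_1,\quad a=\frac{2\omega\tau+|\xi|^2-\tau^2}{2|\xi|^2},\quad b=\sqrt{\omega^2-a^2|\xi|^2}>0 .
\]
Both covectors are $P$-null. For $\beta\perp\xi$, formula \eqref{G} gives, as in \cite{dHUW,UZ26},
\begin{equation}\label{PPS}
\begin{split}
\cG(E_1,E_2,\beta\otimes\xi)={}&(\lambda+2\sB)\big[(\beta\cdot\theta_1)(\xi\cdot\theta_1)+(\beta\cdot\theta_2)(\xi\cdot\theta_2)\big]\\
&+(3\mu+\sA)(\theta_1\cdot\theta_2)\big[(\beta\cdot\theta_1)(\xi\cdot\theta_2)+(\beta\cdot\theta_2)(\xi\cdot\theta_1)\big]\\
={}&K\,(\theta_1\cdot\theta_2)\Big(\frac{\tau_2}{\tau_1}-\frac{\tau_1}{\tau_2}\Big)\,b\,(\alpha\cdot\beta).
\end{split}
\end{equation}
The last line uses $\xi=\tau_1\theta_1+\tau_2\theta_2$. As $\omega\to\infty$ we have $\theta_1\cdot\theta_2\to1$ and $\tau_1-\tau_2\to\infty$, while $\tau_1+\tau_2=\tau\ne0$. Hence for large $\omega$, $Q_{c_S}(k_1+k_2)E_{12}$ has the value $\kappa K\,\alpha\otimes\xi$. Here and below, $\kappa$ denotes nonzero numbers which depend only on the covectors and the speeds.

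Moreover, for any fixed $P$-null covector $l$, all $Q_c(k_j+l)$ with $j=1,2$ are nonzero for large $\omega$. For $c<1$ they grow like $\omega^2$. For $c=1$ they vanish only if $k_j$ is parallel to $l$. This happens for at most one $\omega$, because $k_j$ moves in a hyperplane which misses the origin.

\emph{Five parameters.} By \eqref{resonance}, the directions of Section \ref{speeds} give a $P$-null covector $k_0$ and $S$-null covectors $k',k''$ with sum zero. Choose unit polarizations $\alpha',\alpha''$. Split $k''=k_3+k_4$ with a large $\omega$, and then $k'=k_1+k_2$ with a much larger one. The only vanishing factors of $\Delta$ are $Q_{c_S}(k_1+k_2)$ and $Q_{c_S}(k_3+k_4)$. So only one term survives, and
\[
\Delta\cM=\kappa\rho^{-9/2}K^2\,\cG(E_0,\alpha'\otimes\xi',\alpha''\otimes\xi'').
\]
By \eqref{SV} this is not always zero, which proves the first assertion.

Now assume $\Delta\cM=\Delta\widetilde\cM$. If $\widetilde c_S\ne c_S$, then $\Delta\widetilde\cM=0$ at these configurations, a contradiction. Thus $c_S=\widetilde c_S$. As in Section \ref{density}, \eqref{SV} and \eqref{SH} then show that $\rho^{-9/2}K^2K_i$ is the same in both media for $i=1,2,3$. Adding the cases $i=1,2$ and taking cube roots gives the equality of the nonzero number $\rho^{-3/2}K$. Hence the $\rho^{-3/2}K_i$ agree. By \eqref{rho}, so do $\rho,\lambda,\mu,\sA,\sB$.

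\emph{The parameter $\sC$.} Take an $S$-null covector $k'$ and a unit polarization $\alpha$, and split $-k'=k_0+k_*$. Put $k_3=ak_*$ and $k_4=(1-a)k_*$, with $a\in(0,1)$ chosen so that no $Q_c$ vanishes at $k_0+k_3$ or $k_0+k_4$. This excludes only finitely many $a$. Then split $k'=k_1+k_2$ with the same $\alpha$ and a large $\omega$. The only vanishing factors of $\Delta$ are $Q_{c_S}(k_1+k_2)$ and $Q_1(k_3+k_4)$. The value of $Q_1(k_3+k_4)E_{34}$ is $|\xi_*|^2\cG(E_3,E_3,E_3)E_3$. Using \eqref{PPS} twice, we get
\[
\Delta\cM=\kappa\rho^{-9/2}K^2\,\cG(E_3,E_3,E_3)=\kappa\rho^{-9/2}K^2(3\lambda+6\mu+2\sA+6\sB+2\sC).
\]
Hence $\sC=\widetilde\sC$ at $x$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
We take $\Omega'=\R^3$. All geodesics and distances below are those of $g_P$ or $\widetilde g_P$ on $\R^3$. Let $\Sigma$ be the closure of $\{m\ne\widetilde m\}$. By Theorem \ref{main} it is a compact subset of $\Omega$. Suppose, for a contradiction, that it contains a point at distance less than $T/2$ from $\partial\Omega$.

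\emph{Step 1: the geometry.} Choose $p_0\notin\overline\Omega$ with $\dist(p_0,\Sigma)<T/2$. Let $z\in\Sigma$ be nearest to $p_0$, and let $\gamma$ be a minimizing geodesic from $p_0$ which reaches $z$ at time $0$, with direction $e$. The open metric ball with center $p_0$ and radius $\dist(p_0,z)$ misses $\Sigma$, so $\gamma$ is also minimizing for $\widetilde g_P$.

Let $p=\gamma(-\ell)\notin\overline\Omega$ be a point slightly after $p_0$. Then $z$ is not a cut point of $p$ in either metric. The set $\{\dist(p,\cdot)<\ell\}$ misses $\Sigma$ and has smooth boundary near $z$. So it contains a Euclidean ball $B$ with $z\in\partial B$ and outer normal $e$, and we can use the notation of Section \ref{broken}.

Fix a small $\delta\in(0,\ell)$ with $\ell+\delta<T/2$, such that $\gamma_{z,e}$ and $\widetilde\gamma_{z,e}$ are minimizing and free of cut points on $[-\ell-\delta,2\delta]$. Put
\[
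\mathcal J=\{(t,x):t+\dist(x,p)<\ell+\delta\}.
\]
If $\Theta$ is a sufficiently small open cap centered at $e$, the following holds for $\theta\in\Theta$, in both media.
\begin{itemize}
\item The segment $\gamma_{z,\theta}([-\ell-\delta,0))$ misses $\Sigma$, and $\gamma_{z,\theta}(-\ell)\notin\overline\Omega$.
\item Rays $(t,\gamma_{z,\theta}(t))$, $-\ell-\delta\le t\le2\delta$, with different $\theta$ meet only at $(0,z)$.
\item We have $(\ell,\gamma_{z,\theta}(-\ell))\in\mathcal J$ and $(\delta,\gamma_{z,\theta}(\delta))\notin\overline{\mathcal J}$.
\end{itemize}

For $\boldsymbol\theta=(\theta_0,\dots,\theta_4)$ in an open dense subset of $\Theta^5$ there are unique nonzero $\omega_1,\dots,\omega_4$ such that
\[
k_0=(-1,-c_P^{-1}\theta_0),\qquad k_j=\omega_j(-1,c_P^{-1}\theta_j),\quad1\le j\le4,
\]
form a configuration. On a smaller open dense set, no sum of two of these covectors is characteristic at $z$ for either medium. The same then holds for sums of three. Fix $\boldsymbol\theta^*$ in this set, and let $(x,\boldsymbol\theta)$ be close to $(z,\boldsymbol\theta^*)$.

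Take $P$-beams $v_1,\dots,v_4$ along $(t,\gamma_{x,\theta_j}(t))$ and $v_0$ along $(t,\gamma_{x,\theta_0}(-t))$. We normalize them by $\dd\varphi_j=k_j$ and $\nabla v_j=\rho^{-1/2}E_j+\cO(h)$ at $(0,x)$. Launch the first four forward at time $-\ell$, and $v_0$ backward at time $\ell$. The sources lie in $I_T\times W_0$, so $\cT_4=\widetilde\cT_4$ by Lemma \ref{glue}.

\emph{Step 2: the asymptotics.} The following applies in each medium. Waves travel with speed at most $c_P$, both in $\R^3$ and in $\Omega$ with the Dirichlet condition. Hence $u_0$ is supported in $\mathcal J$. Cutting off the forward beams near $t=\delta$ adds sources outside $\overline{\mathcal J}$. This changes no $u_J$ in $\mathcal J$, and so it does not change $\cT_4$.

After this cutoff, any two forward rays meet at most once, at a point close to $(0,z)$. We claim that for $|J|=2,3$
\[
u_J=he^{\ii\varphi_J/h}\mathbf a_J+\cO(h^\infty),\qquad\varphi_J=\sum_{j\in J}\varphi_j .
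\]
Here $\mathbf a_J$ is a classical amplitude supported near the common point of the rays with index in $J$, and $\mathbf a_J=0$ if there is no such point.

We argue by induction on $|J|$. If there is no common point, the right side of \eqref{uJ} is $\cO(h^\infty)$. Otherwise, modulo $\cO(h^\infty)$, it is $h^{-1}e^{\ii\varphi_J/h}$ times an amplitude supported in an arbitrarily small neighborhood of that point. The matrix $D(\dd\varphi_J)$ is invertible there, so all terms of $\mathbf a_J$ are found algebraically. In both cases energy estimates control the remainder. This proves the claim.

At the common point, the leading coefficients $X_J$ of $\nabla u_J$ satisfy
\[
X_J=\rho^{-1}R(\dd\varphi_J)\sum_{J'\sqcup J''=J}G(X_{J'},X_{J''}).
\]
It follows that $\widetilde\cT_4=\cO(h^\infty)$ unless the five twin rays have a common point near $(0,z)$. In the first medium all five rays pass through $(0,x)$, and \eqref{laplace} gives
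\begin{equation}\label{fivelimit}
h^{-2}\cT_4\longrightarrow C\sum_{J'\sqcup J''=\{1,\dots,4\}}\cG(X_{J'},X_{J''},X_0)=C\cM,\qquad C\ne0.
\end{equation}
To see the last equality, note that the partitions into two pairs give the three terms of $\cM$ with singleton $0$. For the partition $\{1,2,3\}\sqcup\{4\}$, the symmetry of $R(k_1+k_2+k_3)=R(k_4+k_0)$ lets us move this operator onto $G(X_4,X_0)$. This gives the three terms containing $E_{40}$. The other partitions are treated in the same way.

\emph{Step 3: conclusion.} By the hypothesis on $K$ and Lemma \ref{five}, $\cM\ne0$ for a dense set of $(x,\boldsymbol\theta)$ near $(z,\boldsymbol\theta^*)$. For these values the twin rays meet, so \eqref{meet} is solvable for $(x,\theta_1,\theta_0)$. By continuity it is solvable for all nearby values. Thus $(\theta_1^*,\theta_0^*)$ is linked. Such pairs are dense in $\Theta^2$, and Lemma \ref{rigid} gives $c_P=\widetilde c_P$ near $z$.

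For $x$ near $z$, the beams and their twins now have the same phases and polarizations near $(0,x)$. So \eqref{fivelimit} holds in both media with the same $C$, and $\cM=\widetilde\cM$ for all $\boldsymbol\theta$ near $\boldsymbol\theta^*$. Since $\cM$ is homogeneous of degree zero, this equality holds on an open set of configurations. By Lemma \ref{five}, $m(x)=\widetilde m(x)$ at all $x$ near $z$ with $K(x)\ne0$. By continuity $m=\widetilde m$ near $z$, which contradicts $z\in\Sigma$.

Hence $m=\widetilde m$ where $d_P(\cdot,\partial\Omega)<T/2$, and by continuity where $d_P(\cdot,\partial\Omega)\le T/2$.\qed

\begin{thebibliography}{99}

\bibitem{B}
S.~Bhattacharyya. Local uniqueness of the density from partial boundary data for isotropic elastodynamics. {\em Inverse Problems}, 34:125001, 2018.

\bibitem{dHNZ}
M.~V. de~Hoop, G.~Nakamura, and J.~Zhai. Reconstruction of Lam\'e moduli and density at the boundary enabling directional elastic wavefield decomposition. {\em SIAM J. Appl. Math.}, 77:520--536, 2017.

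\bibitem{dHUW}
M.~de~Hoop, G.~Uhlmann, and Y.~Wang. Nonlinear interaction of waves in elastodynamics and an inverse problem. {\em Math. Ann.}, 376:765--795, 2020.

\bibitem{DDDZ}
H.~Diao, Y.~Dong, U.~Durdiev, and W.~Zhou. Fixed-frequency and finite-time uniqueness in three-dimensional isotropic elasticity. arXiv:2611.07642, 2026.

\bibitem{DD}
H.~Diao and U.~Durdiev. Unique determination of the Lam\'e parameters in three dimensions. arXiv:2610.14741, 2026.

\bibitem{EINT}
M.~Eller, V.~Isakov, G.~Nakamura, and D.~Tataru. Uniqueness and stability in the Cauchy problem for Maxwell and elasticity systems. In {\em Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar XIV}, pages 329--349. North-Holland, 2002.

\bibitem{FO}
A.~Feizmohammadi and L.~Oksanen. Recovery of zeroth order coefficients in non-linear wave equations. {\em J. Inst. Math. Jussieu}, 21:367--393, 2022.

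\bibitem{HUZ}
P.~Hintz, G.~Uhlmann, and J.~Zhai. The Dirichlet-to-Neumann map for a semilinear wave equation on Lorentzian manifolds. {\em Comm. Partial Differential Equations}, 47:2363--2400, 2022.

\bibitem{H}
L.~H\"ormander. {\em Linear Partial Differential Operators}. Springer, 1963.

\bibitem{KKL}
A.~Katchalov, Y.~Kurylev, and M.~Lassas. {\em Inverse Boundary Spectral Problems}. Chapman and Hall/CRC, 2001.

\bibitem{KSU}
C.~Kenig, J.~Sj\"ostrand, and G.~Uhlmann. The Calder\'on problem with partial data. {\em Ann. of Math.}, 165:567--591, 2007.

\bibitem{KLU10}
Y.~Kurylev, M.~Lassas, and G.~Uhlmann. Rigidity of broken geodesic flow and inverse problems. {\em Amer. J. Math.}, 132:529--562, 2010.

\bibitem{KLU18}
Y.~Kurylev, M.~Lassas, and G.~Uhlmann. Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations. {\em Invent. Math.}, 212:781--857, 2018.

\bibitem{LW}
B.~Liu and W.~Wang. On a partial data inverse problem for the semi-linear wave equation. arXiv:2511.08794, 2025.

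\bibitem{OAI}
OpenAI. Global uniqueness for the smooth isotropic elasticity inverse problem. Preprint, github.com/openai/math, 2026.

\bibitem{R00a}
L.~Rachele. Boundary determination for an inverse problem in elastodynamics. {\em Comm. Partial Differential Equations}, 25:1951--1996, 2000.

\bibitem{R00b}
L.~Rachele. An inverse problem in elastodynamics: uniqueness of the wave speeds in the interior. {\em J. Differential Equations}, 162:300--325, 2000.

\bibitem{R03}
L.~Rachele. Uniqueness of the density in an inverse problem for isotropic elastodynamics. {\em Trans. Amer. Math. Soc.}, 355:4781--4806, 2003.

\bibitem{SUV}
P.~Stefanov, G.~Uhlmann, and A.~Vasy. Local recovery of the compressional and shear speeds from the hyperbolic DN map. {\em Inverse Problems}, 34:014003, 2017.

\bibitem{T}
D.~Tataru. Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem. {\em Comm. Partial Differential Equations}, 20:855--884, 1995.

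\bibitem{UZ21}
G.~Uhlmann and J.~Zhai. On an inverse boundary value problem for a nonlinear elastic wave equation. {\em J. Math. Pures Appl.}, 153:114--136, 2021.

\bibitem{UZ24}
G.~Uhlmann and J.~Zhai. Determination of the density in a nonlinear elastic wave equation. {\em Math. Ann.}, 390:2825--2858, 2024.

\bibitem{UZ26}
G.~Uhlmann and J.~Zhai. Determination of hyperelastic parameters with non-trapping wavespeeds. arXiv:2609.19594, 2026.

\bibitem{Z}
J.~Zhai. Determination of the density in the linear elastic wave equation. {\em J. Differential Equations}, 459:114064, 2026.

\bibitem{Zw}
M.~Zworski. {\em Semiclassical Analysis}. American Mathematical Society, 2012.

\end{thebibliography}
\end{document}
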